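\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\bigset}[2]{\bigl\{#1\bigm|#2\bigr\}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\title[A short proof of essential self-adjointness]%
{A short proof of essential self-adjointness for Klein-Gordon type
operators on asymptotically static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian manifold, and let $P$ be a symmetric
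Klein-Gordon type operator on $\re\times M$ which is asymptotically static
and has no trapped null geodesics. Nakamura and Taira showed that $P$ is
essentially self-adjoint on $C_0^\infty(\re\times M)$. We derive their
theorem, under weaker hypotheses, from one application of the sharp
G{\aa}rding inequality. The idea is to use a frequency cut-off which is
monotone along the Hamilton flow on the whole phase space. Neither
propagation of singularities nor any regularity of the deficiency vectors
is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and equip
\[
X=\re\times M
\]
with the measure $dt\,d\mathrm{vol}_g$. Let $P$ be a second order
differential operator on $X$ with smooth coefficients, symmetric on
$C_0^\infty(X)$. Its principal symbol is a real quadratic form in
$(\tau,\xi)$, which we write as
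\[
p(t,x,\tau,\xi)=\tau^2-q_0(x,\xi)+q(t,x,\tau,\xi),\qquad
q_0(x,\xi)=\sum_{j,k}g^{jk}(x)\xi_j\xi_k.
\]
Coefficients and derivatives always refer to coordinates $(t,x)$, where $x$
is a local coordinate on $M$. Bounds are uniform in $t\in\re$ and locally
uniform in $x$, and $\jap{t}=(1+t^2)^{1/2}$.

\begin{ass}\label{ass-decay}
The coefficients of $P$ are bounded together with all their derivatives.
The coefficients of $q$ tend to $0$ uniformly as $|t|\to\infty$, and there
are $\mu,C>0$ such that
\[
|\pa_t q(t,x,\tau,\xi)|\leq C\jap{t}^{-1-\mu}(\tau^2+q_0(x,\xi)).
\]
\end{ass}

Our second hypothesis excludes trapping. By a \textit{null geodesic} we mean
a maximal integral curve $(t(s),x(s),\tau(s),\xi(s))$ of the Hamilton vector
field $H_p$ which starts, at $s=0$, from a point where $p=0$ and
$(\tau,\xi)\neq0$.

\begin{ass}\label{ass-nontrap}
There is no null geodesic along which $t(s)$ stays bounded for $s\geq0$.
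\end{ass}

\begin{thm}\label{thm-main}
Under Assumptions~\ref{ass-decay} and \ref{ass-nontrap}, the operator $P$
with domain $C_0^\infty(X)$ is essentially self-adjoint in $L^2(X)$.
\end{thm}

This contains the theorem of Nakamura and Taira \cite[Theorem~1.1]{NT}.
There $P$ is the static wave operator plus the Weyl quantization of $q$, the
coefficients of $q$ and all their derivatives are $O(\jap{t}^{-1-\mu})$, and
every null geodesic runs from one end of $X$ to the other. Both of our
assumptions follow. Assumption~\ref{ass-decay} also admits long-range
perturbations of the metric, and first order terms which do not decay. If
$p$ is a Lorentzian cometric, the theorem holds equally for the Lorentzian
volume $\varrho\,dt\,d\mathrm{vol}_g$, since conjugation by $\varrho^{1/2}$
preserves the assumptions.

The problem comes from the definition of the Feynman propagator as a limit of
the resolvent of $P$. Derezi\'nski and Siemssen treated static spacetimes
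\cite{DeSi1}, and raised the question for asymptotically stationary ones
\cite{DeSi2}. Asymptotically flat spacetimes were treated by Vasy \cite{Va},
Nakamura-Taira \cite{NT21,NT22} and Jia-Molodyk-Sussman \cite{JMS}. These
works, as well as \cite{NT}, rest on microlocal regularity estimates for
$P-z$. In \cite{NT}, an $L^2$ solution of $(P-z)\psi=0$ is shown to be regular
by combining an elliptic estimate, an iterated commutator estimate in the
incoming region, propagation of singularities, and a second iterated estimate
in the outgoing region. Wrochna and Zeitoun \cite{WZ} gave a more elementary
proof for globally hyperbolic, compactly supported perturbations of static
spacetimes, where $M$ need not be compact. It also establishes the regularity
of $\psi$, using the explicit static resolvent and propagation of
singularities.

Here we omit the regularity theory altogether. We construct one symbol $a$
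which equals $1$ at frequency zero, vanishes at high frequency, and satisfies
$H_pa\leq0$ everywhere. Its semiclassical quantization $A_h$ is smoothing and
tends strongly to the identity, and the sharp G{\aa}rding inequality gives
$i[P,A_h]\leq C$ uniformly in $h$. This forces $\psi=0$ as soon as
$2\Im z>C$. Since we are free to take $\Im z$ large, the error $C$ does not
have to be removed by an iteration.

The ingredients have well-known sources. Deducing self-adjointness from a
commutator bound, with a large spectral parameter, is the idea of Nelson's
commutator theorem in the form of Faris-Lavine \cite{FL}; see also
\cite[\S X.5]{RS2}. Escape functions obtained by integration along a
nontrapping flow are standard, see G\'erard-Martinez \cite{GM}, and
exponentials of bounded escape functions are used by Doi \cite{Do} to absorb
integrable errors. From \cite{NT,NT22} we take the use of the semiclassical
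sharp G{\aa}rding inequality together with the sign of $\Im z$, and of a
frequency cut-off whose width varies along the flow. Our contribution is to
replace their incoming and outgoing observables by one globally monotone
approximation of the identity.

Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}. It uses
a few standard properties of the quantization, which we deduce from their
Euclidean versions in Appendix~\ref{app-calculus}.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We write $y=(t,x)$, $\zeta=(\tau,\xi)$, $|\zeta|^2=\tau^2+q_0(x,\xi)$, and
\[
H_pa=\{p,a\}=\pa_\zeta p\cdot\pa_y a-\pa_y p\cdot\pa_\zeta a.
\]
Homogeneity refers to the dilations $\zeta\mapsto c\zeta$, $c>0$. The inner
product of $L^2(X)$ is linear in the second entry. We fix
$\chi\in C_0^\infty(\re;[0,1])$ with $\chi=1$ on $[-1,1]$,
$\supp\chi\subset[-2,2]$, and $\chi'\leq0$ on $[0,\infty)$.

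Let $\cA$ be the space of real functions $a\in C^\infty(T^*X)$ which are
bounded with all their derivatives and supported in $\{|\zeta|\leq R\}$ for
some $R$. Note that $H_p$ maps $\cA$ into itself. We denote by $\Op_h(a)$,
$0<h\leq1$, the semiclassical Weyl quantization of $a\in\cA$, defined with a
partition of unity on $M$ (see Appendix~\ref{app-calculus}). The next lemma
lists what we need from the calculus; (ii) is the sharp G{\aa}rding
inequality.

\begin{lem}\label{lem-calculus}
For $a\in\cA$, the operator $\Op_h(a)$ is self-adjoint on $L^2(X)$ and bounded
from $L^2(X)$ to the Sobolev space $H^2(X)$. Moreover, the following hold with
$C$ independent of $h$.
\begin{enumerate}
\item[(i)] $\norm{i[P,\Op_h(a)]\varphi-h^{-1}\Op_h(H_pa)\varphi}
\leq C\norm{\varphi}$ for $\varphi\in C_0^\infty(X)$.
\item[(ii)] If $a\leq0$, then $\Op_h(a)\leq Ch$.
\item[(iii)] If $a(y,0)\equiv1$, then $\Op_h(a)\to1$ strongly as $h\to0$.
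\end{enumerate}
\end{lem}

\subsection{Reduction to a classical problem}

\begin{lem}\label{lem-reduction}
Suppose there is $a\in\cA$ such that $a(y,0)\equiv1$ and $H_pa\leq0$ on
$T^*X$. Then $P$ is essentially self-adjoint.
\end{lem}

\begin{proof}
Since $P:H^2(X)\to L^2(X)$ is bounded and $C_0^\infty(X)$ is dense in
$H^2(X)$, the domain of the closure of $P$ contains $H^2(X)$. Let
$A_h=\Op_h(a)$. By Lemma~\ref{lem-calculus}~(i), and (ii) applied to $H_pa$,
we have
\[
-2\Im\jap{\varphi,PA_h\varphi}=\jap{\varphi,i[P,A_h]\varphi}
\leq C_0\norm{\varphi}^2,\qquad\varphi\in C_0^\infty(X),
\]
with $C_0$ independent of $h$. For each $h$ the operator $PA_h$ is bounded, so
the inequality between the outer terms holds for all $\varphi\in L^2(X)$.

Let $P^*\psi=z\psi$. As $A_h\psi\in H^2(X)$, we have
$\jap{\psi,PA_h\psi}=\bar z\jap{\psi,A_h\psi}$, and hence
\[
2(\Im z)\jap{\psi,A_h\psi}\leq C_0\norm{\psi}^2.
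\]
Letting $h\to0$, we obtain $2(\Im z)\norm{\psi}^2\leq C_0\norm{\psi}^2$. Thus
$\Ker(P^*-z)=\{0\}$ if $\Im z$ is large.

The same argument applies to the operator
$\varphi\mapsto\overline{P\bar\varphi}$, which is symmetric, satisfies
Assumption~\ref{ass-decay}, and has the same principal symbol $p$. Hence also
$\Ker(P^*-\bar z)=\{0\}$ if $\Im z$ is large. The dimension of $\Ker(P^*-z)$
is constant in each of the half-planes $\pm\Im z>0$
(\cite[Theorem~X.1]{RS2}), so both deficiency indices of $P$ vanish.
\end{proof}

It remains to construct $a$. This involves only the Hamilton flow.

\subsection{The rescaled flow}

On $T^*X\setminus0$ we measure the frequency by
\[
r=\bigl(\tau^2+\bigl(1-\chi(q_0/(3\tau^2))\bigr)q_0\bigr)^{1/2},
\]
where $\chi(\infty)=0$. This function is smooth and homogeneous of degree one.
It satisfies $|\zeta|/3\leq r\leq|\zeta|$, and $r=|\tau|$ where
$q_0\leq3\tau^2$. We set
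\[
V=r^{-1}H_p,\qquad \theta_0=t\tau/r,\qquad
\Gamma_\delta=\bigset{(y,\zeta)\in T^*X\setminus0}{|p|\leq\delta|\zeta|^2}.
\]
The functions $Vt$ and $V\log r$ are bounded, so $V$ has a complete flow
$\Phi_s$ on $T^*X\setminus0$. This flow commutes with the dilations and
preserves $\Gamma_0$. Its orbits in $\Gamma_0$ are the null geodesics, up to
an increasing change of parameter.

By Assumption~\ref{ass-decay} we can fix $T>0$ so that $|q|\leq|\zeta|^2/6$
and $|\pa_\tau q|\leq|\zeta|/2$ for $|t|\geq T$. On
$\Gamma_{1/6}\cap\{|t|\geq T\}$ we then have
$q_0-\tau^2=q-p\leq(\tau^2+q_0)/3$, that is, $q_0\leq2\tau^2$. Therefore
\begin{equation}\label{eq-ends}
r=|\tau|\geq|\zeta|/2,\qquad \theta_0=t\sgn\tau
\qquad\text{near }\Gamma_{1/6}\cap\{|t|\geq T\},
\end{equation}
and consequently
\begin{equation}\label{eq-theta0}
V\theta_0=(\sgn\tau)Vt=2+\pa_\tau q/\tau\geq1
\qquad\text{on }\Gamma_{1/6}\cap\{|t|\geq T\}.
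\end{equation}
On the same set $V\log r=-\pa_tq/(\tau|\tau|)$. Since $V\log r$ is bounded
for $|t|\leq T$, Assumption~\ref{ass-decay} gives
\begin{equation}\label{eq-drift}
|V\log r|\leq C_1\jap{t}^{-1-\mu}\qquad\text{on }\Gamma_{1/6}.
\end{equation}

\begin{lem}\label{lem-sojourn}
There is $s_0>0$ such that each orbit of $\Phi_s$ in $\Gamma_0$ spends time at
most $s_0$ in $\{|t|\leq2T\}$.
\end{lem}

\begin{proof}
By \eqref{eq-theta0}, along such an orbit $|t|$ has no local maximum larger
than $2T$. Hence the times at which $|t|\leq2T$ form an interval. It follows
that the compact sets
\[
K_s=\bigset{\rho\in\Gamma_0}{r(\rho)=1,\ |t(\rho)|\leq2T,\
|t(\Phi_s\rho)|\leq2T},\qquad s>0,
\]
decrease as $s$ grows. Their intersection is empty by
Assumption~\ref{ass-nontrap}, so $K_{s_0}=\emptyset$ for some $s_0$. By
dilation invariance, none of the above intervals is longer than $s_0$.
\end{proof}

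\subsection{Escape function}

We now correct $\theta_0$ for bounded $t$, so that it increases along the flow
everywhere near $\Gamma_0$.

\begin{lem}\label{lem-escape}
There are $\delta\in(0,1/6]$, $T_1\geq T$ and a real function
$\theta\in C^\infty(T^*X\setminus0)$, homogeneous of degree zero, such that
$\theta=\theta_0$ for $|t|\geq T_1$ and $V\theta\geq1/2$ on $\Gamma_\delta$.
\end{lem}

\begin{proof}
The function $V\theta_0$ is homogeneous of degree zero, hence bounded for
$|t|\leq T$. By \eqref{eq-theta0} we can choose $C_2>0$ so that
$f=C_2\chi(t/T)$ satisfies $V\theta_0+f\geq1$ on $\Gamma_0$. Let $L=4C_2s_0$
and
\[
\theta=\theta_0+\int_0^L\Bigl(1-\frac sL\Bigr)f\circ\Phi_{-s}\,ds.
\]
Then $\theta$ is smooth and homogeneous of degree zero, and $\theta=\theta_0$
for $|t|\geq T_1:=2T+L\sup|Vt|$. Since
$V(f\circ\Phi_{-s})=-\pa_s(f\circ\Phi_{-s})$, integration by parts and
Lemma~\ref{lem-sojourn} give
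\[
V\theta=V\theta_0+f-\frac1L\int_0^Lf\circ\Phi_{-s}\,ds
\geq1-\frac{C_2s_0}{L}=\frac34\qquad\text{on }\Gamma_0.
\]
Thus $p$ has no zero on the compact set
$\{|t|\leq T_1,\ |\zeta|=1,\ V\theta\leq1/2\}$, and we choose
$\delta\in(0,1/6]$ so that $|p|>\delta$ there. By homogeneity,
$V\theta\geq1/2$ on $\Gamma_\delta\cap\{|t|\leq T_1\}$. On the rest of
$\Gamma_\delta$ we have $V\theta=V\theta_0\geq1$ by \eqref{eq-theta0}.
\end{proof}

\subsection{Monotone observable}

The cut-off $\chi(r)$ need not be monotone, because the frequency drifts along
the flow. By \eqref{eq-drift} the drift is integrable in $t$, so a bounded
function of $\theta$ can compensate for it. With $\delta$ and $\theta$ from
Lemma~\ref{lem-escape}, and with $\lambda>0$, we set
\[
F(s)=-\lambda\int_s^\infty\jap{\sigma}^{-1-\mu}d\sigma,\qquad
m=re^{F(\theta)},
\]
and $m=0$ on the zero section. Our observable is
\begin{equation}\label{eq-a}
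a=\chi(m)\,\chi(2p/\delta).
\end{equation}
The second factor is constant along the flow, and it confines the derivatives
of the first one to $\Gamma_\delta$.

\begin{lem}\label{lem-observable}
We have $a\in\cA$ and $a(y,0)\equiv1$. If $\lambda$ is sufficiently large, then
$H_pa\leq0$ on $T^*X$.
\end{lem}

\begin{proof}
The function $F$ is negative and bounded with all its derivatives. In
particular $c|\zeta|\leq m\leq|\zeta|$ with some $c>0$. Hence $a=0$ for
$|\zeta|\geq2/c$, and $a=\chi(2p/\delta)$ for $|\zeta|<1$. So $a$ is smooth and
$a(y,0)\equiv1$; moreover, on $\{|\zeta|<1\}$ the derivatives of $a$ are
bounded and $H_pa=0$. It remains to consider
\[
\Omega=\supp a\cap\{|\zeta|\geq1\}.
\]
On $\Omega$ we have $|p|\leq\delta\leq\delta|\zeta|^2$, so
$\Omega\subset\Gamma_\delta$.

The set $\Omega\cap\{|t|\leq T_1\}$ is compact. Near any other point of
$\Omega$ we have $m=|\tau|e^{F(t\sgn\tau)}$ by \eqref{eq-ends}, and
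$1/2\leq|\tau|\leq2/c$ at that point. Thus all derivatives of $a$ are bounded
on $\Omega$, and $a\in\cA$.

Since $\jap{\theta}\leq C\jap{t}$, Lemma~\ref{lem-escape} and \eqref{eq-drift}
give
\[
V\log m=V\log r+\lambda\jap{\theta}^{-1-\mu}V\theta
\geq(c_1\lambda-C_1)\jap{t}^{-1-\mu}\qquad\text{on }\Gamma_\delta,
\]
where $c_1>0$ does not depend on $\lambda$. For $\lambda\geq C_1/c_1$ we
therefore have $H_pm=rm\,V\log m\geq0$ on $\Omega$, and
\[
H_pa=\chi(2p/\delta)\,\chi'(m)\,H_pm\leq0\qquad\text{on }\Omega. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

By Lemma~\ref{lem-observable}, the symbol \eqref{eq-a} with $\lambda$ large
satisfies the hypotheses of Lemma~\ref{lem-reduction}. The theorem follows.
\qed

\appendix
\section{Proof of Lemma~\ref{lem-calculus}}\label{app-calculus}

The lemma is standard, and we include the argument to make the uniformity in
$t$ explicit. It uses neither the decay of $q$ nor
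Assumption~\ref{ass-nontrap}.

Let $d=n+1$. Let $S(\jap{\zeta}^k)$ be the class of symbols on $\re^{2d}$,
possibly depending on $h$, which are $O(\jap{\zeta}^k)$ together with all their
derivatives, uniformly in $h$. We write $b^w=b^w(y,hD_y)$ for the Weyl
quantization on $\re^d$, and use the following facts
(\cite[Theorems~4.18, 4.23 and 4.32]{Zw}).
\begin{enumerate}
\item[(a)] If $b\in S(1)$, then $\norm{b^w}\leq C$. If $b$ is also real, then
$b^w$ is self-adjoint, and if $b\leq0$, then $b^w\leq Ch$.
\item[(b)] If $b_1\in S(\jap{\zeta}^{k_1})$ and $b_2\in S(\jap{\zeta}^{k_2})$,
then
\[
b_1^wb_2^w=\bigl(b_1b_2+\tfrac h{2i}\{b_1,b_2\}+h^2e\bigr)^w,\qquad
e\in S(\jap{\zeta}^{k_1+k_2}).
\]
\end{enumerate}

Cover $M$ by finitely many charts $U_j$ in which $d\mathrm{vol}_g=dx$. Such
charts are obtained by replacing $x_1$ with a primitive of $\sqrt{\det g}$ in
$x_1$. Choose $\phi_j,\tilde\phi_j\in C_0^\infty(U_j;[0,1])$ with
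$\sum_j\phi_j=1$ and $\tilde\phi_j=1$ near $\supp\phi_j$. Let $\cA_j$ consist
of those $b\in\cA$ which are supported in $\{x\in\supp\phi_j\}$. Using the
coordinates on $\re\times U_j$, we define
\[
W_j(b)=\tilde\phi_j\,b^w\,\tilde\phi_j\quad(b\in\cA_j),\qquad
\Op_h(a)=\sum_jW_j(\phi_ja).
\]
Since $\cA_j\subset S(\jap{\zeta}^{-2})$, the first assertion of the lemma and
(ii) follow from (a) and (b).

For $b\in\cA_j$, the kernel of $b^w$ is
\[
h^{-d}\check b\Bigl(\frac{y+y'}2,\frac{y-y'}h\Bigr),\qquad
\check b(y,v)=(2\pi)^{-d}\int e^{iv\cdot\zeta}b(y,\zeta)\,d\zeta,
\]
and $\check b$ and its derivatives decay rapidly in $v$, uniformly in $y$. By
Minkowski's inequality and dominated convergence,
\[
b^w\varphi(y)=\int\check b(y-hv/2,v)\varphi(y-hv)\,dv\to b(y,0)\varphi(y)
\]
in $L^2$ as $h\to0$, for every $\varphi\in L^2$. This proves (iii).

For (i), we first check the independence of the chart:
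\begin{equation}\label{eq-charts}
\norm{W_j(b)-W_k(b)}=O(h),\qquad b\in\cA_j\cap\cA_k.
\end{equation}
Let $\ell$ be the distance from $y$ to $y'$ in the metric $dt^2+g$. We call a
kernel negligible if it is $O(h^{1-d}\jap{\ell/h}^{-d-1})$. By Schur's test,
such a kernel defines an operator of norm $O(h)$. Fix a small $\varepsilon>0$.
The kernel of $W_j(b)$ is negligible for $\ell\geq\varepsilon$. For
$\ell<\varepsilon$, the mean value theorem shows that up to a negligible error
it equals $h^{-d}\check b(y,(y-y')/h)$, understood as $0$ if $b(y,\cdot)=0$.
Our coordinate changes preserve volume, so $\check b$ is a well-defined
function on $TX$. The two tangent vectors at $y$ which are represented by
$y-y'$ in the charts $j$ and $k$ have length comparable to $\ell$, and they
differ by $O(\ell^2)$. The two resulting kernels therefore differ by
$O(h^{-d-1}\ell^2\jap{\ell/h}^{-d-3})$, which is negligible. This proves
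\eqref{eq-charts}. Applying it to $\phi_kb$ and summing over $k$, we obtain
\begin{equation}\label{eq-local-global}
\norm{W_j(b)-\Op_h(b)}=O(h),\qquad b\in\cA_j.
\end{equation}

Finally, near $\re\times\supp\tilde\phi_j$ we have $h^2P=(p+hp_1)^w$, where
$p,p_1\in S(\jap{\zeta}^2)$ once the coefficients are cut off in $U_j$. For
$b\in\cA_j$, (b) gives $W_j(b)=(b+h^2e)^w$ with $e\in S(\jap{\zeta}^{-2})$, and
likewise for $H_pb\in\cA_j$. Hence, by (a), (b) and \eqref{eq-local-global},
\[
i[P,W_j(b)]=h^{-1}W_j(H_pb)+O(1)=h^{-1}\Op_h(H_pb)+O(1)
\]
in operator norm. Taking $b=\phi_ja$ and summing over $j$ proves (i). \qed

\end{document}
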